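\documentclass[aip,jmp,preprint,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sm}{\mathrm{s}}
\newcommand{\dd}{\mathbf{d}}

\begin{document}

\title{Guiding center dynamics from the uniqueness of the slow manifold in loop space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Burby has shown that the guiding center motion of a strongly magnetized particle agrees, to all orders in perturbation theory, with the motion of phase space loops on a formal slow manifold. His proof rests on a long calculation in components and on Kruskal's normal form theorem. I give a short proof that needs neither. When velocities along a loop are measured in a frame that turns with the loop parameter, the slow manifold is fixed by a triangular recursion. Its uniqueness implies that marking one point on each slow loop defines a guiding center transformation, and that every other guiding center transformation parameterizes the same manifold. Kruskal's theorem for the Lorentz force is thus a consequence of the argument instead of an input.
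\end{abstract}

\maketitle

\section{Introduction}

A charged particle in a strong magnetic field circles a field line many times before it samples any appreciable change in the field. What remains after this circling is removed is the slow motion of a guiding center.\cite{Northrop} Kruskal\cite{Kruskal62} proved that the removal can be carried out to every order in the mass-to-charge ratio by a sequence of near-identity transformations.

Burby\cite{Burby} found a different description of the same motion. He let entire loops in phase space evolve under the Lorentz force, showed that they obey a fast-slow system, and proved that motion on the formal slow manifold of this system is equivalent to guiding center motion to all orders. His proof, the only one I know, has three costly parts.
\begin{enumerate}
\item The fast-slow property is checked by expanding in Fourier harmonics and in a field-aligned frame. This gives thirteen evolution equations, whose linearization is inverted block by block.
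\item Kruskal's all-orders transformation is imported as a known result.
\item A second fast-slow split is built in Kruskal's coordinates. These are singular where the perpendicular velocity vanishes, and the comparison of the two splits is left implicit.
\end{enumerate}

In this article I will prove the same theorem without any of these steps. A single substitution replaces (1) and gives existence and uniqueness of the slow manifold (Theorem~\ref{thm:split}). Two applications of uniqueness then replace (2) and (3) (Theorem~\ref{thm:main}). There is one induction in the proof, and the only differential operator to be inverted is $\partial_\theta$. No result from averaging or slow manifold theory is assumed.

Two ingredients are borrowed. Filtering out the fast rotation before separating mean from fluctuation is standard in two-scale methods,\cite{CCLM,CCLMZ} and the observation that uniqueness makes the slow manifold invariant under phase shifts is Burby's. Section~\ref{sec:discussion} gives a fuller account of these debts.

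\section{Loop space dynamics}

This section fixes conventions and recalls the equations for moving loops.

\subsection{Averages and Formal Series}

Loops are smooth functions of $\theta\in S^1=\mathbb{R}/2\pi\mathbb{Z}$. Write $\av{f}$ for the mean of $f$ over $\theta$ and $\{f\}=f-\av{f}$ for its fluctuation. The operator $\partial_\theta$ is a bijection on loops with zero mean.

As in Ref.~\onlinecite{Burby}, all-orders statements are identities between formal series in $\epsilon$ with smooth coefficients. A series is substituted into a smooth function by Taylor expansion. The chain rule holds for such series, and a formal map $\mathrm{id}+O(\epsilon)$ has a formal inverse of the same type.

\subsection{The Lorentz Force and Its Loops}

Let $\bm B$ be a smooth, nowhere-vanishing magnetic field on $\mathbb{R}^3$, and set $B=|\bm B|$ and $\bm b=\bm B/B$. (A field on the $3$-torus is treated by lifting it. The objects constructed below are unique, and so inherit its periodicity.) On $P=\mathbb{R}^3\times\mathbb{R}^3$, particle motion is generated by
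\begin{align}
X(\bm x,\bm v)=\big(\bm v,\ \epsilon^{-1}\bm v\times\bm B(\bm x)\big).
\end{align}
Let $E_\theta=E_\theta(\bm x)$ be the rotation about $\bm b(\bm x)$ given by
\begin{align}
E_\theta\bm a=(\bm b\cdot\bm a)\bm b+\cos\theta\,\bm a_\perp+\sin\theta\,\bm a\times\bm b,
\qquad \partial_\theta E_\theta\bm a=(E_\theta\bm a)\times\bm b .\label{eq:E}
\end{align}
\emph{Gyration} is the circle action $R_\theta(\bm x,\bm v)=(\bm x,E_\theta(\bm x)\bm v)$ on $P$. Its generator is $r=(0,\bm v\times\bm b)$, and $X=\epsilon^{-1}B\,r+O(1)$.

\emph{Loop space dynamics}\cite{Burby} governs a loop $\tilde z=(\tilde{\bm x},\tilde{\bm v})$ in $P$ together with a phase $S$:
\begin{align}
\partial_t\tilde z+\epsilon^{-1}B(\av{\tilde{\bm x}})\,\partial_\theta\tilde z=X(\tilde z),
\qquad \dot S=\epsilon^{-1}B(\av{\tilde{\bm x}}).\label{eq:loop}
\end{align}
By the chain rule, the point $\tilde z(S(t),t)$ follows a particle trajectory.

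\section{The formal slow manifold and guiding centers}

\subsection{Motivating Ideas}

At $\epsilon=0$ the slow loops ought to be the gyration circles $\theta\mapsto R_\theta z$. Along such a circle the velocity is constant when viewed in the frame $E_\theta$. This suggests taking the mean velocity \emph{in that frame} as a slow variable. The slow variables then form a point of $P$, and shifting the loop parameter acts on this point by gyration. Since nothing in Eq.~\eqref{eq:loop} singles out an origin for $\theta$, the slow dynamics should be gyration-invariant, which is the defining property of guiding center dynamics.

\subsection{Fast-Slow Systems}

I use the definitions of Ref.~\onlinecite{Burby}, with smooth loops as the function space.

\begin{definition}
A system $\dot z=g_\epsilon(z,y)$, $\epsilon\dot y=f_\epsilon(z,y)$ is \emph{fast-slow} if $f_\epsilon$ and $g_\epsilon$ are smooth in $\epsilon$ near $0$ and $D_yf_0$ is invertible on the zero set of $f_0$. A \emph{formal slow manifold} is a formal power series $y^\sm(z)$ that solves the invariance equation
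\begin{align}
\epsilon\,Dy^\sm[g^\sm]=f_\epsilon(z,y^\sm),\qquad g^\sm(z)=g_\epsilon(z,y^\sm(z)).
\end{align}
The dynamics on it is $\dot z=g^\sm(z)$.
\end{definition}

\subsection{The Co-Rotating Split}

Every loop in $P$ can be written in exactly one way as
\begin{align}
\tilde{\bm x}=\bm x+\epsilon\bm\rho(\theta),\qquad
\tilde{\bm v}=E_\theta(\bm x)\big(\bm u+\bm\eta(\theta)\big),\qquad
\av{\bm\rho}=\av{\bm\eta}=0 .\label{eq:split}
\end{align}
Indeed $\bm x=\av{\tilde{\bm x}}$ and $\bm u=\av{E_{-\theta}(\bm x)\tilde{\bm v}}$. I will call $z=(\bm x,\bm u)\in P$ the \emph{label} of the loop.

\begin{theorem}\label{thm:split}
Loop space dynamics is a fast-slow system with slow variables $z$ and $\mathcal S=\epsilon S$ and fast variables $y=(\bm\eta,\bm\rho)$. Over any open subset of $P$ it has exactly one formal slow manifold. This manifold does not depend on $\mathcal S$, and $\bm\eta^\sm=O(\epsilon)$.
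\end{theorem}

\begin{proof}
Write $\bm B(\tilde{\bm x})=\bm B(\bm x)+\epsilon\,\delta\bm B$, where $\delta\bm B=\int_0^1(\bm\rho\cdot\nabla)\bm B(\bm x+\lambda\epsilon\bm\rho)\,d\lambda$ is smooth in $\epsilon$. By Eq.~\eqref{eq:E},
\[
B(\bm x)\,\partial_\theta\tilde{\bm v}=\tilde{\bm v}\times\bm B(\bm x)+B(\bm x)\,E_\theta\partial_\theta\bm\eta .
\]
The first term cancels the large part of the Lorentz force in Eq.~\eqref{eq:loop}, which becomes
\begin{gather*}
\dot{\bm x}+\epsilon\dot{\bm\rho}+B\,\partial_\theta\bm\rho=\tilde{\bm v},\\
\dot{\bm u}+\dot{\bm\eta}+\epsilon^{-1}B\,\partial_\theta\bm\eta=\bm F
:=E_{-\theta}\big[\tilde{\bm v}\times\delta\bm B-(\av{\tilde{\bm v}}\cdot\nabla E_\theta)(\bm u+\bm\eta)\big].
\end{gather*}
Here $B=B(\bm x)$, and the mean of the first equation was used in the second. Separating means from fluctuations gives
\begin{gather}
\dot{\bm x}=\av{\tilde{\bm v}},\qquad \dot{\bm u}=\av{\bm F},\qquad \dot{\mathcal S}=B,\label{eq:slow}\\
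\epsilon\dot{\bm\eta}=-B\,\partial_\theta\bm\eta+\epsilon\{\bm F\},\qquad
\epsilon\dot{\bm\rho}=-B\,\partial_\theta\bm\rho+\{E_\theta(\bm u+\bm\eta)\}.\label{eq:fast}
\end{gather}
All right-hand sides are smooth in $\epsilon$. The derivative $D_yf_0$ is triangular with diagonal entries $-B\partial_\theta$, so it is invertible.

The invariance equation reads
\begin{align}
B\,\partial_\theta\bm\eta=\epsilon\big(\{\bm F\}-D\bm\eta[g]\big),\qquad
B\,\partial_\theta\bm\rho=\{E_\theta(\bm u+\bm\eta)\}-\epsilon D\bm\rho[g],\label{eq:inv}
\end{align}
where $g$ is the right-hand side of Eq.~\eqref{eq:slow}. At order $\epsilon^n$, the first equation gives $\partial_\theta\bm\eta_n$ in terms of coefficients of order less than $n$. The second gives $\partial_\theta\bm\rho_n$ in terms of those coefficients and $\bm\eta_n$. Both right-hand sides have zero mean, so $\bm\eta_n$ and $\bm\rho_n$ exist and are unique. In particular $\bm\eta_0=0$, and no step introduces a dependence on $\mathcal S$.
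\end{proof}

From now on $g^\sm$ denotes the vector field $(\av{\tilde{\bm v}},\av{\bm F})$ on $P$, evaluated on the slow manifold.

\begin{remark}
This is the same split as in Theorem~1 of Ref.~\onlinecite{Burby}. The velocity loop is written there as
\[
\tilde{\bm v}=E_\theta(\overline u\,\bm b+\bm w_\perp)
+\big[\overline{\bm v}_\perp+(u^+\cos\theta+u^-\sin\theta)\bm b+E_{-\theta}\bm\omega_\perp+\widehat{\mathbb V}_{2+}\big],
\]
where $\widehat{\mathbb V}_{2+}$ contains the harmonics of order two and higher. Each term in the bracket has zero mean after multiplication by $E_{-\theta}$. Hence $\bm u=\overline u\,\bm b+\bm w_\perp$, and the variables in the bracket are linear coordinates for $\bm\eta$ that depend on $\bm x$ but not on $\epsilon$. Such a change of coordinates conjugates $D_yf_0$ and preserves invariant graphs. So Theorem~\ref{thm:split} also holds in those variables, with the same slow manifold.
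\end{remark}

\subsection{The Lowest Orders}

This subsection is a check and is not needed for the equivalence theorem. Put $\bm w=E_\theta\bm u_\perp$, $u_\parallel=\bm b\cdot\bm u$, $\mu_0=|\bm u_\perp|^2/2B$, and $\bm\kappa=\bm b\cdot\nabla\bm b$. Equation~\eqref{eq:inv} gives
\begin{align}
\bm\rho_0=\bm b\times\bm w/B,\qquad \partial_\theta\bm\rho_0=\bm w/B .\label{eq:rho0}
\end{align}
From $\bm w=B\bm\rho_0\times\bm b$, $B\av{\bm\rho_0\bm\rho_0}=\mu_0(\mathbb I-\bm b\bm b)$, and $\nabla\cdot\bm B=0$ one finds $\av{\bm w\times(\bm\rho_0\cdot\nabla)\bm B}=-\mu_0\nabla B$. On the slow manifold, the mean of the velocity equation in \eqref{eq:loop} is therefore
\[
\epsilon\big(\dot u_\parallel\bm b+u_\parallel^2\bm\kappa\big)=\dot{\bm x}\times\bm B-\epsilon\mu_0\nabla B+O(\epsilon^2).
\]
Since $\bm b\cdot\dot{\bm x}=u_\parallel$, it follows that
\begin{align}
\dot u_\parallel=-\mu_0\,\bm b\cdot\nabla B+O(\epsilon),\qquad
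\dot{\bm x}=u_\parallel\bm b+\frac{\epsilon}{B}\,\bm b\times(\mu_0\nabla B+u_\parallel^2\bm\kappa)+O(\epsilon^2).
\end{align}
These are the mirror force and the gradient and curvature drifts.

\subsection{Equivalence to All Orders}

Throughout, $U\subset P$ is a gyration-invariant open set.

\begin{definition}\label{def:gc}
A \emph{guiding center transformation} on $U$ is a formal map $T=\mathrm{id}+O(\epsilon)$ such that the vector field $\overline X$ defined by $DT[\overline X]=X\circ T$ is invariant under every $R_\psi$. The \emph{all-orders guiding center equations} are $\dot z=\overline X(z)$.
\end{definition}

Necessarily $\overline X=\epsilon^{-1}B\,r+O(1)$. Kruskal's coordinates consist of a gyrophase $\zeta$ and five gyration invariants $\bm\xi$, so that $r=\partial_\zeta$. In these coordinates the definition asks that $\overline X$ take the decoupled form
\begin{align}
\dot\zeta=\epsilon^{-1}B(\bm\xi)+\overline\Omega(\bm\xi),\qquad \dot{\bm\xi}=\overline U(\bm\xi).\label{eq:kruskal}
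\end{align}
Thus $T$ is the inverse of the map called $\Phi_\epsilon$ in Ref.~\onlinecite{Burby}. I do not assume that such a $T$ exists.

It is convenient to restate the uniqueness in Theorem~\ref{thm:split} without reference to a parameterization.

\begin{definition}
A \emph{slow family} on $U$ consists of a formal family of loops $Z(z,\theta)=R_\theta z+O(\epsilon)$ and a vector field $G$ on $U$, also a formal power series, such that
\begin{align}
DZ[G]+\Omega_Z\,\partial_\theta Z=X\circ Z.\label{eq:family}
\end{align}
Here $D$ differentiates in $z$, and $\epsilon\,\Omega_Z(z)$ is the value of $B$ at the mean position of $Z(z,\cdot)$. The label of the loop $Z(z,\cdot)$ is denoted $N_Z(z)$.
\end{definition}

Equation~\eqref{eq:family} says that the loops $Z(z,\cdot)$ obey Eq.~\eqref{eq:loop} when $\dot z=G(z)$. Substituting $y^\sm(z)$ into Eq.~\eqref{eq:split} gives loops $Z^\sm(z,\theta)=R_\theta z+O(\epsilon)$. So $(Z^\sm,g^\sm)$ is a slow family with $N_{Z^\sm}=\mathrm{id}$.

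\begin{lemma}\label{lem:unique}
Every slow family $(Z,G)$ is a reparameterization of the formal slow manifold. Specifically, $N=N_Z$ is near-identity, $Z(z,\theta)=Z^\sm(N(z),\theta)$, and $N_*G=g^\sm$.
\end{lemma}

\begin{proof}
The circle $\theta\mapsto R_\theta z$ has label $z$, so $N=\mathrm{id}+O(\epsilon)$. By the chain rule, $(Z\circ N^{-1},N_*G)$ is again a slow family, and its loop at $z$ has label $z$. We may therefore assume $N=\mathrm{id}$. Decompose $Z$ as in Eq.~\eqref{eq:split}. Both $\bm\eta$ and $\bm\rho$ are power series, the latter because the position component of $R_\theta z$ is independent of $\theta$. Now repeat the calculation leading to Eqs.~\eqref{eq:slow}--\eqref{eq:fast}, reading the dot as differentiation along $G$. It turns Eq.~\eqref{eq:family} into $G=(\av{\tilde{\bm v}},\av{\bm F})$ together with Eq.~\eqref{eq:inv}. By Theorem~\ref{thm:split}, $(Z,G)=(Z^\sm,g^\sm)$.
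\end{proof}

\begin{theorem}\label{thm:main}
Dynamics on the formal slow manifold is equivalent to guiding center dynamics to all orders, in the following sense.
\begin{enumerate}
\item[(a)] The map $T^\sm(z)=Z^\sm(z,0)$ is a guiding center transformation on all of $P$, with $\overline X=\epsilon^{-1}B\,r+g^\sm$.
\item[(b)] If $T$ is any guiding center transformation on $U$, then the formal slow manifold over $U$ is parameterized by the loops $Z(z,\theta)=T(R_\theta z)$. In this parameterization its dynamics is
\begin{align}
\dot z=\overline X(z)-\Omega_Z(z)\,r(z),\qquad \dot S=\Omega_Z(z),\label{eq:reduced}
\end{align}
and the map $\pi(z,S)=R_Sz$ carries Eq.~\eqref{eq:reduced} onto the guiding center equations.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Shifting a loop by $\psi$ preserves its mean position and replaces $\bm u$ with $\av{E_{-\theta}\tilde{\bm v}(\theta+\psi)}=E_\psi\bm u$. In other words, it applies $R_\psi$ to the label. Equation~\eqref{eq:family} is unaffected by such a shift and by a change of the parameter $z$. Therefore
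\[
Z(z,\theta)=Z^\sm(R_{-\psi}z,\theta+\psi),\qquad G=(R_\psi)_*g^\sm
\]
is a slow family with $N_Z=R_\psi\circ R_{-\psi}=\mathrm{id}$. By Lemma~\ref{lem:unique} it equals $(Z^\sm,g^\sm)$. Thus $g^\sm$ is gyration-invariant and
\[
Z^\sm(z,\psi)=Z^\sm(R_\psi z,0)=T^\sm(R_\psi z).
\]
Differentiating at $\psi=0$ gives $\partial_\theta Z^\sm(z,0)=DT^\sm[r]$. Equation~\eqref{eq:family} at $\theta=0$ now reads
\[
DT^\sm\big[g^\sm+\epsilon^{-1}B\,r\big]=X\circ T^\sm .
\]
The vector field in brackets is gyration-invariant, and $T^\sm=\mathrm{id}+O(\epsilon)$.

(b) Because $\overline X$ and $r$ are gyration-invariant, $Z=T\circ R_\theta$ satisfies $DZ[\overline X]=X\circ Z$ and $DZ[r]=\partial_\theta Z$. So Eq.~\eqref{eq:family} holds with $G=\overline X-\Omega_Z\,r$. This $G$ is a power series, since $\overline X$ and $\Omega_Z\,r$ both equal $\epsilon^{-1}B\,r+O(1)$. Lemma~\ref{lem:unique} identifies $(Z,G)$ with the slow manifold and its dynamics, which proves Eq.~\eqref{eq:reduced}. Finally, along Eq.~\eqref{eq:reduced},
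\[
\frac{d}{dt}R_Sz=DR_S\big[\overline X-\Omega_Z\,r\big]+\Omega_Z\,r(R_Sz)=\overline X(R_Sz).\qedhere
\]
\end{proof}

Since $\pi(\cdot,S)$ is invertible, each guiding center trajectory comes from exactly one motion on the slow manifold once $S(0)$ is chosen. The particle itself is at $Z(z,S)=T(\pi(z,S))$.

\begin{remark}
Theorem~2 of Ref.~\onlinecite{Burby} is part (b) written in Kruskal's coordinates. With $z=(\nu,\bm\xi)$, the slow loops in the transformed variables are $\tilde\zeta=\theta+\nu$ and $\tilde{\bm\xi}=\bm\xi$. Equation~\eqref{eq:reduced} and the map $\pi$ become
\[
\dot{\bm\xi}=\overline U(\bm\xi),\qquad
\dot\nu=\overline\Omega(\bm\xi)+\delta\omega,\qquad
\dot{\mathcal S}=\epsilon\,\Omega_Z,\qquad
\zeta=\nu+\mathcal S/\epsilon,
\]
where $\delta\omega=\epsilon^{-1}B-\Omega_Z=O(1)$. (The arXiv version has sign slips in front of $\delta\omega$ and $\mathcal S/\epsilon$.) The second split used there writes a general loop as $\tilde\zeta=\theta+\nu+\hat\nu$, $\tilde{\bm\xi}=\bm\xi+\epsilon\hat{\bm\varrho}$, with zero-mean fast variables $y=(\hat\nu,\hat{\bm\varrho})$. The slow manifold is then $y=0$, as asserted there. That split has no other slow manifold: by Eq.~\eqref{eq:kruskal} it has $\epsilon\dot y=-B\,\partial_\theta y+O(\epsilon)$ and $O(1)$ slow velocities, so the recursion in Theorem~\ref{thm:split} applies to it as well.
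\end{remark}

\section{Hamiltonian structure of the slow loops}

The formula $Z=T\circ R_\theta$ also gives the Hamiltonian structure of the slow manifold to all orders. Let $\bm B=\nabla\times\bm A$, $\vartheta=(\epsilon^{-1}\bm A+\bm v)\cdot d\bm x$, and $H=|\bm v|^2/2$, so that $\iota_X\dd\vartheta=-\dd H$. Loop space carries the $1$-form, energy, and action\cite{Burby}
\[
\Xi[\delta\tilde z,\delta S]=\av{\vartheta(\tilde z)[\delta\tilde z+\delta S\,\partial_\theta\tilde z]},\qquad
\mathcal H=\av{H(\tilde z)},\qquad
J=\av{\vartheta(\tilde z)[\partial_\theta\tilde z]}.
\]
For a guiding center transformation $T$, set $\overline\vartheta=\av{R_\theta^*T^*\vartheta}$ and $\overline H=\av{R_\theta^*T^*H}$.

\begin{theorem}
On the formal slow manifold, $\Xi=\pi^*\overline\vartheta$, $\mathcal H=\pi^*\overline H$, and $J=\iota_r\overline\vartheta$. Moreover $\dd\overline\vartheta=T^*\dd\vartheta$ and $\overline H=T^*H$. Hence $\dd\overline\vartheta$ is formally symplectic and $\iota_{\overline X}\dd\overline\vartheta=-\dd\overline H$. The action $J=\epsilon\mu_0+O(\epsilon^2)$ is conserved to all orders.
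\end{theorem}

\begin{proof}
Insert $\tilde z=T(R_\theta z)$ into the definitions. This gives $\mathcal H=\overline H$, $J=\iota_r\overline\vartheta$, and $\Xi=\overline\vartheta+(\iota_r\overline\vartheta)\,dS$. The first claim follows because $\overline\vartheta$ and $\overline H$ are gyration-invariant.

Next let $\beta$ be $T^*\dd\vartheta$ or $T^*H$, so that $\mathcal L_{\overline X}\beta=0$. Since $\overline X$ is gyration-invariant, $\mathcal L_{\overline X}$ also annihilates $\beta-\av{R_\theta^*\beta}$. Suppose this difference had a first nonzero coefficient $\alpha$. Then $\alpha$ would have zero gyration average and satisfy
\[
0=\mathcal L_{Br}\alpha=B\,\mathcal L_r\alpha+\dd B\wedge\iota_r\alpha .
\]
Contracting with $r$ and using $\iota_r\dd B=0$ gives $\mathcal L_r\iota_r\alpha=0$. An invariant form with zero average vanishes, so $\iota_r\alpha=0$. Then $\mathcal L_r\alpha=0$, and so $\alpha=0$, a contradiction. This proves the second claim, and Hamilton's equation follows by pulling back along $T$.

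Cartan's formula gives $\dd J=-\iota_r\dd\overline\vartheta$, whence $\mathcal L_{\overline X}J=-\mathcal L_r\overline H=0$. Finally, by Eq.~\eqref{eq:rho0},
\[
J=\epsilon\big\langle\tfrac12\bm B\cdot(\bm\rho_0\times\partial_\theta\bm\rho_0)+\bm w\cdot\partial_\theta\bm\rho_0\big\rangle+O(\epsilon^2)
=\epsilon(-\mu_0+2\mu_0)+O(\epsilon^2).\qedhere
\]
\end{proof}

The adiabatic invariant is thus the Noether charge of the phase shift, and the restricted loop structure is the particle's own symplectic structure written in guiding center variables. The latter is the structure on which Littlejohn's theory\cite{Littlejohn} is built.

\section{Discussion\label{sec:discussion}}

The proof above draws on three lines of earlier work.
\\ \\
\noindent (1) The equivalence theorem, loop space dynamics, and the choice of slow variables are due to Burby.\cite{Burby} So is the idea, used in Theorem~\ref{thm:main}(b), that gyration circles in Kruskal's coordinates form an invariant family of loops. Burby also deduces phase shift invariance from uniqueness, comparing this with Kruskal's theorem of phase independence, but he does so after the equivalence has been established and in order to apply Noether's theorem. The contribution here is to recognize his slow velocity variables as a single co-rotating mean, and to use the shift invariance at the start, where it produces the guiding center transformation.
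\\ \\
\noindent (2) Kruskal's theorem\cite{Kruskal62} is usually proved by composing infinitely many transformations; a recent example is Ref.~\onlinecite{StephensBurby}. Burby, Squire, and Qin\cite{BSQ} carry out that procedure in Cartesian variables, without perpendicular unit vectors. Burby and Squire\cite{BurbySquire} allow gyration to have fixed points and compute the formal symmetry directly, while relying on Kruskal's transformation for its existence. The leading-coefficient argument in the preceding section is Kruskal's, and a version for vector fields appears in Ref.~\onlinecite{BurbySquire}. Theorem~\ref{thm:main}(a) gives the whole transformation at once, normalized so that the guiding center position is exactly the mean position of the loop.
\\ \\
\noindent (3) The recursion \eqref{eq:inv} is a Chapman--Enskog expansion of the kind used in the two-scale method of Chartier, Crouseilles, Lemou, and M\'ehats,\cite{CCLM} which they and Zhao applied to magnetized particles.\cite{CCLMZ} For constant frequency, Eq.~\eqref{eq:family} corresponds to the basic equation of high-order averaging in Ref.~\onlinecite{CLMV}. A reparameterization like the one in Lemma~\ref{lem:unique} is used there to pass between standard and stroboscopic averaging. In the present problem both the frequency and the rotation axis vary with position. Evaluating them at the mean position of the loop is what keeps the recursion triangular.

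Like the theorem they reprove, the results here concern formal series and make no claim of convergence. I have not repeated the explicit tables of first-order coefficients in Ref.~\onlinecite{Burby}, since the equivalence does not depend on them.

\end{document}
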